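\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\tG}{{\widetilde G}}
\newcommand{\tB}{{\widetilde B}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Br}{{\operatorname{Br}}}
\newcommand{\Alt}{{\operatorname{Alt}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\AAA}{{\mathsf A}}
\newcommand{\SSS}{{\mathsf S}}
\newcommand{\nor}{\trianglelefteq}
\def\norm#1#2{{\bf N}_{#1}(#2)}
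\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\oh#1#2{{\bf O}_{#1}(#2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Blocks whose Brauer correspondent has one simple module]
{The Structure of Blocks whose Brauer Correspondent has One Simple Module}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B$ be an arbitrary $p$-block of a finite group, where $p\ge 11$.
We prove that if the Brauer correspondent of $B$ has one simple module, then $B$ is
basic Morita equivalent to a twisted group algebra of a $p$-constrained group.
It follows that $B$ has exactly one irreducible Brauer character of height zero,
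and that this character has a unique $p$-rational lift. For these primes, this answers
a question of Navarro, Tiep and Vallejo with no restriction on the defect groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $k=\overline\FF_p$, and let $\cO$ be the ring of Witt vectors of $k$.
Let $G$ be a finite group, let $B$ be a block of $\cO G$ with defect group $D$, and let $b$ be its
Brauer correspondent in $\norm GD$. The algebra $b$ is well understood: it is Morita equivalent
to a twisted group algebra of $D\rtimes E$, where $E$ is the inertial quotient \cite{Ku}.
Recovering $B$ from local information is much harder.

Navarro, Tiep and Vallejo \cite{NTV} proposed to study the case where the number $l(b)$ of simple
$b$-modules is $1$. For $p$ odd they characterized it, in terms of $p$-rational characters, for principal
blocks and for blocks of $p$-solvable groups. They also asked what the condition $l(b)=1$ forces on $B$ in general.
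We determine the structure of the algebra $B$ when $p\ge 11$.
Recall that a Morita equivalence between blocks is \emph{basic} if it is given by a bimodule with endopermutation source.

\begin{thmA}
Let $p\ge 11$, let $B$ be a $p$-block of a finite group with defect group $D$, and let $b$ be
its Brauer correspondent. Then $l(b)=1$ if and only if $B$ is basic Morita equivalent to a twisted
group algebra $\cO_\alpha L$, where $\alpha\in H^2(L,k^\times)$ and
\begin{enumerate}[\rm(a)]
\item $L$ is a finite group with Sylow $p$-subgroup $D$, and $\cent L{\oh pL}\le\oh pL$;
\item the algebra $k_\alpha\norm LD$ has exactly one simple module.
\end{enumerate}
\end{thmA}

The ``if'' part is immediate. The content of the theorem is that a condition on $\norm GD$ alone
removes every quasisimple component from the Morita equivalence class of $B$.
One cannot require $L$ to be $p$-solvable (Remark \ref{example}).

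For $p$-solvable groups and $p$ odd, Theorem C of \cite{NTV} shows that if $l(b)=1$, then exactly one $p$-rational
character of height zero in $B$ is irreducible modulo $p$. In Section 6 of that paper it is suggested
that this might remain true for blocks with abelian defect groups. For $p\ge 11$ it is true for all blocks.

\begin{thmB}
Let $p\ge 11$, and suppose that $l(b)=1$. Then $B$ has exactly one irreducible Brauer character $\varphi$ of
height zero, and there is exactly one $p$-rational $\chi\in\Irr(B)$ with $\chi^0=\varphi$.
In particular, $\chi$ is the only $p$-rational character of height zero in $B$ that is irreducible modulo $p$.
\end{thmB}

Here $\chi^0$ is the restriction of $\chi$ to the $p$-regular elements.
Guralnick, Malle and Navarro \cite{GMN} proved that a group with a self-normalizing Sylow $p$-subgroup
is solvable if $p\ge5$. Part (b) of our next result is the version of their theorem for blocks.

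\begin{corC}
Let $p\ge 11$, and suppose that $l(b)=1$.
\begin{enumerate}[\rm(a)]
\item The fusion system of $B$ is constrained. If $Q$ is its largest normal subgroup, then $\cent DQ\le Q$, and
$B$ is Morita equivalent over $k$ to a block of $\norm GQ$.
\item If $b$ is nilpotent, then $B$ is basic Morita equivalent to a block of a solvable group.
\end{enumerate}
\end{corC}

The closest earlier work concerns the global condition $l(B)=1$. Malle, Navarro and Sp\"ath \cite{MNS} studied
these blocks, and Jiang, Zhang and Zhou \cite{JZZ} recently showed that they are inertial when $D$ is abelian.
A proof of the blockwise Alperin weight conjecture has been given in \cite{OAI}. It yields $l(B)\ge l(b)$, with
equality if $D$ is abelian, so Theorem A for abelian $D$ follows by combining \cite{JZZ} and \cite{OAI}.
For non-abelian $D$ the local condition is far weaker than the global one, as solvable groups with
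self-normalizing Sylow subgroups already show.

We shall see that the blocks of the components of $G$ are covered by nilpotent blocks of slightly larger groups.
Such blocks are inertial by a theorem of Puig \cite{Pu2}, but we need to control their extensions by arbitrary groups.
This is done by the following result, valid for every prime. We write $\nu(G)$ for the product of the orders of
the non-abelian composition factors of $G$.

\begin{thmD}
Let $N\nor G$ and $N\nor\hat N$, where $\hat N/N$ is an abelian $p'$-group. Suppose that the conjugation action of $G$ on $N$
extends to an action on $\hat N$ in which $N$ acts by conjugation. Let $B$ be a block of $G$ covering a block $c$ of $N$.
If $c$ is covered by a nilpotent block of $\hat N$, then $B$ is basic Morita equivalent to a block of a finite group $H$ with
$\nu(H)\le\nu(G/N)$.
\end{thmD}

For $\hat N=N$ this is contained in the theorem of K\"ulshammer and Puig \cite{KP}. We reduce to that case by a
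group-theoretic form of the duality theorem for graded rings \cite{CoM}.

Our proof of Theorem A uses the classification of finite simple groups. It uses the preprint \cite{OAI} at exactly one point,
Lemma \ref{awc}. Theorem A is false for $p=2$, and we do not settle the primes $3$, $5$ and $7$.
Nor do we address Conjecture B of \cite{NTV}, which goes in the opposite direction.

\section{Brauer Correspondents and Normal Subgroups}

Our notation for blocks follows \cite{Na}. If $c$ is a block of $N$ with defect group $Q$, let $\cW(c)$ be the set of
irreducible Brauer characters of its Brauer correspondent. These are characters of defect zero of $\norm NQ/Q$, and
$l(b)=|\cW(B)|$. If $(Q,e)$ is a maximal $c$-subpair with canonical character $\theta$, then the Clifford correspondence
identifies $\cW(c)$ with $\Irr(\norm N{Q,e}/Q\,|\,\theta)$.

Suppose that a group $Y$ acts on $N$. By the Frattini argument, the stabilizer $Y_c$ acts on $\cW(c)$.
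An orbit whose length is prime to $p$ will be called a \emph{$p'$-orbit}, and we put
$$\rho(Y,c)=\text{the number of $p'$-orbits of $Y_c$ on $\cW(c)$}.$$
Every invariant subset of size prime to $p$ contains a $p'$-orbit. Hence $\rho(Y,c)$ cannot increase when $Y$ is enlarged.
If $c$ dominates a block $\bar c$ of $N/Z$, with $Z$ central, then $\cW(c)$ and $\cW(\bar c)$ are naturally identified.

The Fong--Reynolds correspondence is a basic Morita equivalence. We also need the following known results.

\begin{thm}\label{known}
\begin{enumerate}[\rm(a)]
\item A basic Morita equivalence between two blocks identifies their defect groups and fusion systems. It induces Morita
equivalences over $k$ between the blocks of the normalizers of corresponding subpairs. In particular, it preserves $l(b)$.
\item Let $C\nor H$, and let $e$ be an $H$-invariant nilpotent block of $C$ with defect group $A$. Then there are a finite group $L$,
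a central $p'$-subgroup $Z$ of $L$ and $\zeta\in\Irr(Z)$ such that $A\nor L$, $L/AZ\cong H/C$, and the algebras $\cO He$ and
$\cO Le_\zeta$ are related by an $H/C$-graded basic Morita equivalence.
\item In {\rm(b)}, let $C\le H_0\nor H$, and let $L_0\nor L$ be the corresponding subgroup. If $c$ is an $H$-invariant block of $H_0$
covering $e$, and $d$ is the corresponding block of $L_0$, then $\cW(c)$ and $\cW(d)$ are isomorphic $H/H_0$-sets.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), see \cite[\S7]{Pu1} and \cite{PZ1}. Part (b) is \cite[Theorems 1.8 and 1.12]{KP}; see also \cite[\S3]{PZ2}.
Part (c) follows from the graded version of (a), proved in \cite{CM}, applied to a defect group of $c$.
\end{proof}

The first lemma is a form of the Dade--Glauberman--Nagao correspondence (see \cite[\S4]{NT}).

\begin{lem}\label{dgn}
Let $N\nor M$ with $M/N$ a $p$-group, and let $C$ be the block of $M$ covering a block $c$ of $N$.
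\begin{enumerate}[\rm(a)]
\item If $c$ is $M$-invariant, then there is a natural bijection $\cW(c)^M\to\cW(C)$.
\item If $N$ and $M$ are normal subgroups of $Y$, then $\rho(Y,C)=\rho(Y,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $D$ be a defect group of $C$. Then $M=ND$, and $Q=D\cap N$ is a defect group of $c$. Put $K=\norm NQ/Q$ and $\bar D=D/Q$,
so that $\norm MQ/Q=K\rtimes\bar D$. By the Harris--Kn\"orr theorem, the block $C'$ of $\norm MQ$ covering the
Brauer correspondent of $c$ has defect group $D$ and induces $C$.

Let $\theta\in\cW(c)^M$. The block of $K\bar D$ covering $\theta$ is dominated by $C'$, and its defect groups have order $|\bar D|$.
So $\bar D$ is one of them. Conversely, a block of $K\bar D$ with defect group $\bar D$ covers a unique character of $K$, which is
$\bar D$-invariant and of defect zero. By Brauer's first main theorem, the blocks of $K\bar D$ with defect group $\bar D$ correspond to the
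characters of defect zero of $\cent K{\bar D}\cong\norm MD/D$. Since block induction is compatible with domination, those dominated
by $C'$ correspond to $\cW(C)$.

(b) We have $Y_C=MY_c$. By the Fong--Reynolds correspondence we may replace $Y$ and $M$ by $Y_c$ and $M_c$.
The normal $p$-subgroup $M/N$ of $Y/N$ acts trivially on every $p'$-orbit. Now apply (a).
\end{proof}

This is how we shall use the hypothesis $l(b)=1$.

\begin{lem}\label{down}
Let $B$ be a block of $G$ with $l(b)=1$, and suppose that $B$ covers a $G$-invariant block $c$ of $N\nor G$. Then $\rho(G,c)\le1$.
\end{lem}

\begin{proof}
Let $D$ be a defect group of $B$, and put $M=ND$. The idempotent $c$ is also a block of $M$, which we call $C$.
Since $Bc=B$, we have $\Br_D(c)\ne0$. Also, $D\cap N$ is a defect group of $c$ \cite[Theorem 9.26]{Na}.
Comparing orders, we see that $D$ is a defect group of $C$.

The Brauer correspondent of $C$ is the block $\Br_D(c)$ of $\norm MD\nor\norm GD$, and it is covered by $b=\Br_D(B)$.
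Every element of $\cW(C)$ therefore lies under the unique Brauer character of $b$. Thus $\norm GD$ is transitive on $\cW(C)$,
and so on $\cW(c)^D$, by Lemma \ref{dgn}(a). Every $p'$-orbit of $G$ on $\cW(c)$ meets $\cW(c)^D$, so there is at most one.
\end{proof}

We have two ways of proving that $\rho(Y,c)\ge2$. The first is local.

\begin{lem}\label{central}
Let $c$ be a block of $N\nor Y$ with defect group $Q$. Suppose that there is $z\in\norm NQ\setminus Q\cent NQ$ such that
$zQ$ is central in $\norm YQ/Q$. Then $\rho(Y,c)\ge2$.
\end{lem}

\begin{proof}
Put $K=Q\cent NQ/Q$, and let $\theta\in\Irr(K)$ be a canonical character of $c$. Let $T$ and $T_Y$ be its stabilizers in
$\norm NQ/Q$ and in $\norm YQ/Q$. Then $T/K$ is a $p'$-group, $\cW(c)=\Irr(T|\theta)$, and the orbits of $Y_c$ on this set are those of $T_Y$.

Since $zQ$ is central and does not lie in $K$, the character $\theta$ has two distinct extensions $\theta_1,\theta_2$ to $K_1=K\langle zQ\rangle$.
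Both are $T_Y$-invariant. So the sets $\Irr(T|\theta_i)$ are disjoint and $T_Y$-invariant. Since
$$\sum_{\psi\in\Irr(T|\theta_i)}(\psi(1)/\theta(1))^2=|T:K_1|$$
is prime to $p$, each of them contains a $p'$-orbit.
\end{proof}

The second way is global. It rests on the theorem of \cite{OAI} that, for every block of every finite group, the number of
irreducible Brauer characters equals the number of conjugacy classes of weights.

\begin{lem}\label{awc}
Let $c$ be a block of $N$ with abelian defect group $Q$, and let $x\in\Aut(N)_c$. Then $x$ has the same number of fixed points on
$\IBr(c)$ as on $\cW(c)$.
\end{lem}

\begin{proof}
Let $U\le\langle x\rangle$ and $H=N\rtimes U$. Let $C$ be a block of $H$ covering $c$, and let $C'$ be its Harris--Kn\"orr correspondent
in $\norm HQ$. Choose a defect group $D$ of $C$ with $D\cap N=Q$. Then $Q$ is abelian and strongly closed in the fusion system of $C$.
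So it is normal in that system, and lies in every centric radical subgroup. The subgroup $R$ of a $C$-weight is conjugate to a
centric radical subgroup. (See \cite[I.4 and IV.5]{AKO} for these facts.) Thus, up to conjugacy, $R\cap N=Q$ and $\norm HR\le\norm HQ$.
Hence $C$ and $C'$ have the same number of classes of weights, and $l(C)=l(C')$ by \cite{OAI}.

Since $U$ is cyclic, exactly $|U_\varphi|_{p'}$ irreducible Brauer characters of $H$ lie over the orbit of $\varphi\in\IBr(c)$.
The same applies to $\cW(c)$ and $\norm HQ$. Summing over $C$, we obtain
$$\sum_{\varphi\in\IBr(c)}f(|U_\varphi|)=\sum_{\varphi\in\cW(c)}f(|U_\varphi|),\qquad\text{where } f(n)=n\cdot n_{p'}.$$
By M\"obius inversion, $f(n)=\sum_{d\mid n}g(d)$, where $g$ is multiplicative and positive. Therefore
$$\sum_{V\le U}g(|V|)\bigl(|\IBr(c)^V|-|\cW(c)^V|\bigr)=0.$$
Induction on $|U|$ gives $|\IBr(c)^U|=|\cW(c)^U|$.
\end{proof}

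\section{Blocks Covered by Nilpotent Blocks}

Here we prove Theorem D. Note that $\nu(G)=\nu(N)\nu(G/N)$ for $N\nor G$. Also, $\nu(H)\le\nu(G)$ for $H\le G$, as one sees by
intersecting $H$ with a composition series of $G$.

\begin{proof}[Proof of Theorem D]
By hypothesis, $\{(n^{-1},n)\mid n\in N\}$ is a normal subgroup of $\hat N\rtimes G$. Let $\hat G$ be the quotient. Then
$$\hat N\nor\hat G=\hat NG\quad\text{and}\quad\hat N\cap G=N.$$
We identify the coset space $\hat G/G$ with $T=\hat N/N$. The group $\hat N$ acts on it by translations, and $G$ acts by automorphisms.

Let $\mu\le\cO^\times$ be the group of $|T|$-th roots of unity. Let $V\cong\mu\times\Irr(T)$ be the group of all functions $T\to\mu$ of the
form $t\mapsto\xi\lambda(t)$, with $\xi\in\mu$ and $\lambda\in\Irr(T)$. This is an abelian $p'$-group on which $\hat G$ acts. Put
$$\Gamma=V\rtimes\hat G.$$
Evaluation at $t\in T$ is a linear character $\varepsilon_t$ of $V$. These characters are distinct, and $\hat G$ permutes them as it
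permutes $\hat G/G$. So the stabilizer of $\varepsilon_1$ in $\Gamma$ is $VG$, and $VG/\ker\varepsilon_1\cong\mu\times G$.
Hence $B$ is isomorphic to a block of $VG$ over $\varepsilon_1$. Its Fong--Reynolds correspondent is a block $B_1$ of $\Gamma$ that is
basic Morita equivalent to $B$. The subgroup $N$ centralizes $V$ and is normal in $\Gamma$, and $B_1$ covers $c$.

A translation multiplies each element of $V$ by a constant. Thus $[V,\hat N]\le\mu$, and $\mu\times\hat N\nor\Gamma$.
Since $T$ is abelian, the blocks of $\hat N$ covering $c$ are obtained from one another by multiplication with linear characters of $T$.
So they are all nilpotent, and $B_1$ covers a nilpotent block of $\mu\times\hat N$.

Apply the Fong--Reynolds correspondence to this block, and then Theorem \ref{known}(b). We find that $B_1$ is basic Morita
equivalent to a block of a group $H$ which has a solvable normal subgroup whose quotient embeds in
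$$\Gamma/(\mu\times\hat N)\cong\Irr(T)\rtimes(G/N).$$
Consequently $\nu(H)\le\nu(G/N)$.
\end{proof}

\section{Proof of Theorem A}

We first fix notation for groups of Lie type. Let $\bG$ be a simple, simply connected algebraic group in characteristic $r$, with a
Steinberg endomorphism $F$, such that $\bG^F$ is quasisimple. If $\zent\bG=1$, put $\widetilde\bG=\bG$. Otherwise let
$\widetilde\bG$ be the central product of $\bG$ and a copy of its standard maximal torus, amalgamating $\zent\bG$.
Then $\widetilde\bG$ has connected centre, and we write $\tG=\widetilde\bG^F$.

The group $\cD$ of field and graph automorphisms of $\bG^F$ acts on $\tG$, and
$$\Aut(\bG^F)=\tG/\zent\tG\rtimes\cD.$$
Moreover, $\cD$ is the direct product of a cyclic group and a subgroup of $\SSS_3$ (see \cite[\S2.5]{GLS}).
In particular, $\Aut(\bG^F)$ acts on $\tG$, with inner automorphisms acting by conjugation.

The following result will be proved in Section \ref{sec:simple}.

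\begin{thm}\label{simple}
Let $p\ge11$. Let $S$ be quasisimple, and let $c$ be a block of $S$ lying over a faithful character of $\oh{p'}S$.
Suppose that $\rho(\Aut(S),c)\le1$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item The block $c$ is nilpotent.
\item $S$ is a quotient of a group $\bG^F$ as above, and the block of $\bG^F$ dominating $c$ is covered by a nilpotent block of $\tG$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem A]
The ``if'' part follows from Theorem \ref{known}(a). For the converse, choose a counterexample $(G,B)$ for which the triple
$$\bigl(\nu(G),\ |G:\oh{p'}{\zent G}|,\ |G|\bigr)$$
is lexicographically minimal. By Theorem \ref{known}(a), any block that is basic Morita equivalent to $B$ is also a counterexample.

\smallskip
{\sl Step 1. Every block of a normal subgroup that is covered by $B$ is $G$-invariant. The subgroup $Z=\oh{p'}G$ is central, and
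$B$ lies over a faithful $\zeta\in\Irr(Z)$.}
\smallskip

The first assertion follows from the Fong--Reynolds correspondence. Theorem \ref{known}(b), applied to $Z$, replaces $G$ by a central
$p'$-extension of $G/Z$. By minimality, $Z$ is central. Finally, we may factor out $\ker\zeta$.

\smallskip
{\sl Step 2. $G$ has a component.}
\smallskip

Otherwise the generalized Fitting subgroup of $G$ is $\oh pG\times Z$, and it contains $\cent G{\oh pG}$.
Then $L=G/Z$ satisfies $\cent L{\oh pL}\le\oh pL$. The block idempotents of $G$ are supported on the $p$-regular elements of
$\cent G{\oh pG}$, so $B$ is the only block over $\zeta$. Hence $B\cong\cO_\alpha L$ for some $\alpha$, and $D$ is a Sylow $p$-subgroup.
Similarly, $b\cong\cO_\alpha\norm LD$. So (a) and (b) hold, a contradiction.

\smallskip
Let $S=S_1,\ldots,S_t$ be the $G$-conjugates of a component, and put $N=S_1\cdots S_t$. Let $c$ be the block of $N$ covered by $B$,
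and let $c_i$ be the block of $S_i$ covered by $c$.

\smallskip
{\sl Step 3. We have $\rho(\Aut(S),c_1)\le1$.}
\smallskip

Since $N$ is a central product, $\cW(c)=\cW(c_1)\times\cdots\times\cW(c_t)$. Suppose that $\Omega_1$ and $\Omega_1'$ are distinct
$p'$-orbits of $\Aut(S)_{c_1}$ on $\cW(c_1)$. If $S^g=S_i$, then $c_1^g=c_i$, and the sets $\Omega_i=\Omega_1^g$ and
$\Omega_i'=(\Omega_1')^g$ do not depend on $g$. Now $\prod_i\Omega_i$ and $\prod_i\Omega_i'$ are disjoint $G$-invariant subsets of $\cW(c)$
of size prime to $p$. This contradicts Lemma \ref{down}.

\smallskip
{\sl Step 4. Conclusion.}
\smallskip

By Steps 1 and 3, Theorem \ref{simple} applies to $c_1$. In case (i), the block $c$ is nilpotent, and we put $\hat N=N$.

In case (ii), let $\hat S/\bG^F$ be the Hall $p'$-subgroup of the abelian group $\tG/\bG^F$.
A nilpotent block of $\tG$ covers only nilpotent blocks of $\hat S$, because $|\tG:\hat S|$ is a power of $p$.
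Identify each $S_i$ with $S$ by means of an element of $G$, and write $N=(\bG^F)^t/Z_0$, with $Z_0$ central.
The action of $G$ on $N$ lifts uniquely to $(\bG^F)^t$. This gives a homomorphism $G\to\Aut(\bG^F)\wr\SSS_t$, and hence an action of $G$
on $\hat S^t$. The subgroup $Z_0$ is $G$-invariant and central in $\hat S^t$, and we put $\hat N=\hat S^t/Z_0$.
Nilpotency is preserved by direct products and central quotients, so $c$ is covered by a nilpotent block of $\hat N$.

In both cases Theorem D shows that $B$ is basic Morita equivalent to a block of a group $H$ with $\nu(H)\le\nu(G/N)<\nu(G)$.
This contradicts the choice of $G$.
\end{proof}

\section{Quasisimple Groups}\label{sec:simple}

We now prove Theorem \ref{simple}. Throughout this section $p\ge 11$. We may assume that $c$ has positive defect.
The central elements needed for Lemma \ref{central} will mostly come from the next lemma.

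\begin{lem}\label{altelement}
Let $V$ be a perfect group with $V/\zent V=\prod_{i=1}^m\Alt(\Omega_i)$, where $m\ge1$ and each $|\Omega_i|>1$ is a power of $p$.
Let $R$ be a Sylow $p$-subgroup of $V$. Then there is $z\in\norm VR$, acting non-trivially on $\zent R$, such that
$z^\sigma\in zR$ for every $\sigma\in\Aut(V)$ with $R^\sigma=R$.
\end{lem}

\begin{proof}
Since $|\Omega_i|\ge11$, the group $\zent V$ has exponent at most $2$. Also, every automorphism of $V/\zent V$ is induced by a
permutation of $\bigsqcup\Omega_i$.

Write $\Omega_i=\FF_p^{\,n_i}$ in such a way that the image of $R$ is the product of the standard iterated wreath products $R_i$.
The normalizer of $R_i$ in the symmetric group on $\Omega_i$ is $R_i\rtimes(\FF_p^\times)^{n_i}$, with the second factor acting diagonally.
Let $a$ generate $\FF_p^\times$, and let $y$ be the permutation which multiplies every vector of every $\Omega_i$ by $a$.
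Then $y$ acts on $\prod\zent{R_i}$ as the $a$-th power map. The permutation $y^2$ is even on each $\Omega_i$, and its coset modulo $\prod R_i$
is fixed by every $\sigma$ as in the statement.

Let $u\in V$ lift $y^2$. Then $u$ normalizes $R$, and $u^\sigma\in uR\,\zent V$. So $z=u^2$ satisfies $z^\sigma\in zR$.
It acts on $\zent R$ as the $a^4$-th power map, which is non-trivial.
\end{proof}

\begin{prop}\label{easy}
We have $\rho(\Aut(S),c)\ge2$ in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $S/\zent S$ is an alternating group.
\item $S/\zent S$ is of Lie type in characteristic $p$.
\item $S/\zent S$ is sporadic or ${}^2\!F_4(2)'$, or $S$ is an exceptional cover of a group of Lie type.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Here $S/\zent S=\AAA_n$ with $n\ge11$. Let $Y$ be $\SSS_n$ or a double cover of it containing $S$; it induces all of $\Aut(S)$.
A defect group $Q$ of $c$ maps onto a Sylow $p$-subgroup of $\SSS_{pw}$ for some $w\ge1$ (see \cite{Ca1} for the faithful blocks).
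Let $\Omega_i$ be the non-trivial orbits of $Q$, and let $V$ be the derived subgroup of the preimage of $\prod\Alt(\Omega_i)$ in $S$.
Then $Q$ is a Sylow subgroup of $V$, and $\norm YQ$ normalizes $V$. Apply Lemmas \ref{altelement} and \ref{central}.

(b) We may assume that $S=\bG^F$. By \cite{Hu}, the standard Sylow $p$-subgroup $U$ is a defect group of $c$.
Let $z$ be the value of the sum of the positive coroots at a generator $a$ of $\FF_p^\times$. Then $z$ is fixed by $F$, by $\cD$, and by
the standard maximal torus of $\tG$. So $zU$ is central in $\norm YU/U$, where $Y=\tG\rtimes\cD$.
Every simple root takes the value $a^2\ne1$ at $z$. Thus $z\notin U\zent S=U\cent SU$, and Lemma \ref{central} applies.

(c) We use \cite{Atlas} and \cite[Table 5.3]{GLS}. The Sylow $p$-subgroups have order $p$, except for $J_4$ with $p=11$ and the Monster
with $p=11,13$. In these three cases $\Out(S)=1$, the only block with non-cyclic defect groups is the principal block, and its inertial
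quotient is non-trivial. So this block has $|\cW(c)|\ge2$.

Now let $c$ have defect one. Then $|\cW(c)|$ is its inertial index. The exceptional covers of order divisible by $p$ are covers of
$$U_6(2),\quad O_7(3),\quad G_2(3),\quad G_2(4),\quad F_4(2),\quad {}^2\!B_2(8),\quad {}^2\!E_6(2).$$
Since $\zent S$ is cyclic, we have $|\Out(S)|\le2$ in all cases. So it is enough to see that the inertial index is at least $3$.

For the sporadic groups and their covers this is read off from the Brauer trees in \cite{HL}. Equivalently, no character in their tables
has as many as $(p-1)/2$ $p$-conjugates. For the other groups, a Sylow $p$-subgroup of $S/\zent S$ is self-centralizing with automizer of
order at least $4$. The one exception is ${}^2\!E_6(2)$ with $p=11$, where the normalizer is $(11{:}5)\times\SSS_3$.
In all of these cases the inertial index is the order of the automizer.
\end{proof}

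From now on we may assume that $S=\bG^F$, in characteristic $r\ne p$. We write $\cE(\tG,s)$ for the Lusztig series of a semisimple
element $s$ of the dual group. Each block $\tB$ of $\tG$ meets $\cE(\tG,s)$ for a $p'$-element $s$, unique up to conjugacy \cite{BM}.
Since $p$ is good and $\zent{\widetilde\bG}$ is connected,
$$\cB=\Irr(\tB)\cap\cE(\tG,s)$$
is a basic set for $\tB$ \cite{GH}. So a group which permutes $\cB$ and $\IBr(\tB)$, compatibly with the decomposition map, has the same
permutation character on both.

\begin{prop}\label{suzuki}
Theorem \ref{simple} holds for the Suzuki and Ree groups.
\end{prop}

\begin{proof}
Here $S=\tG$, the Sylow $p$-subgroups are abelian of rank at most $2$, and $X=\Out(S)_c$ has odd order. We claim that $X$ acts trivially on $\cB$.
For $s=1$, see \cite[Theorem 2.5]{Ma}. For $s\ne1$, the centralizer of $s$ is a torus or has type $A_1$, ${}^2\!A_2$ or ${}^2\!B_2$.
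So at most two characters in $\cE(S,s)$ have any given degree, and the claim follows.
By Lemma \ref{awc}, we have $\rho(\Aut(S),c)=l(c)$. Hence $l(c)=1$.

If a defect group $Q$ is cyclic, then $c$ is nilpotent. Otherwise $\cent\bG Q$ is a maximal torus $\bT$, and $Q=\bT^F_p$ is a Sylow
subgroup of $S$. The blocks of maximal defect correspond to the classes of characters $\theta$ of $\bT^F$ of $p'$-order, compatibly with
Lusztig series \cite{BM}. By Sylow's theorem in the centralizer of $s$, the block $c$ is the only one of them associated with $s$.
It therefore contains both the semisimple and the regular character of $\cE(S,s)$, since these have $p'$-degree.
As $l(c)=1$, they coincide, and $s$ is regular. Then $\theta$ is in general position, the inertial quotient is trivial, and $c$ is nilpotent.
\end{proof}

For the rest of this section, $F$ defines an $\FF_q$-structure, and $e$ is the order of $q$ modulo $p$.
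Let $\Lambda$ be the group of linear characters of $\tG/S$ of $p'$-order, and let $\mu$ be the group of $|\Lambda|$-th roots of unity.
Each $\lambda\in\Lambda$ acts on $\tG\times\mu$ by $(g,\xi)\mapsto(g,\lambda(g)\xi)$. We form
$$Y=(\tG\times\mu)\rtimes(\Lambda\rtimes\cD).$$
For $M\le\tG$, we identify the characters and blocks of $M$ with those of $M\times\mu$ lying over the identity character $\xi\mapsto\xi$ of $\mu$.
In this way, multiplication by elements of $\Lambda$ is induced by group automorphisms.

\begin{lem}\label{up}
If $\tB$ is a block of $\tG$ covering $c$, then $\rho(Y,\tB)=\rho(\Aut(S),c)$.
\end{lem}

\begin{proof}
Let $\hat S/S$ be the Hall $p'$-subgroup of $\tG/S$, and let $\hat c$ be a block of $\hat S$ between $c$ and $\tB$.
Then $\rho(Y,\tB)=\rho(Y,\hat c)$, by Lemma \ref{dgn}(b).

The subgroup $Y_0=(\hat S\times\mu)\rtimes\Lambda$ is normal in $Y$, and $Y_0/S$ is a $p'$-group. As $\hat S/S$ is abelian, covering is a
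bijection between the $Y_0$-orbits of blocks of $\hat S$ and of $S$, and it preserves defect groups. By Clifford theory in their normalizers,
``lying over'' is a compatible bijection between the $Y_0$-orbits on $\bigsqcup_{\hat c}\cW(\hat c)$ and on $\bigsqcup_c\cW(c)$.
So in both cases the $Y$-orbits correspond, and the $p$-parts of their lengths are preserved.

Now $\rho(Y,c)$ counts the $Y$-orbits meeting $\cW(c)$ whose length has $p$-part $|Y:Y_c|_p$, and similarly for $\hat c$.
Hence $\rho(Y,\hat c)=\rho(Y,c)=\rho(\Aut(S),c)$.
\end{proof}

Next we recall the description of $\tB$. Let $\bK$ be dual to the centralizer of $s$, which is connected.
The prime $p$ is good for $\bK$, and it does not divide the number of components of the centre of $\bK$ or of its dual.

\begin{enumerate}[\rm(1)]
\item By Enguehard \cite[Th\'eor\`eme 1.4]{En}, there is a unipotent block $u$ of $\bK^F$ whose defect group and fusion system are isomorphic
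to those of $\tB$. A Jordan decomposition maps $\cB$ onto the set of unipotent characters in $u$.
\item By \cite[Theorem 4.4]{CE1} and \cite[Theorem 3.2]{BMM}, these characters form the $e$-Harish-Chandra series of an $e$-cuspidal pair
$(\bL,\lambda)$. They are in bijection with $\Irr(W)$, where $W=\norm{\bK^F}{\bL,\lambda}/\bL^F$.
Both the series and $W$ are direct products over the $F$-simple factors of $\bK$.
\item The group $A=\zent\bL^F_p$ is centric in the fusion system of $u$, with automizer $W$. It is the unique maximal abelian normal
subgroup of a defect group $D$, and $D/A$ is a Sylow $p$-subgroup of $W$. See \cite[Theorem 4.4]{CE1}, \cite{Ca2} and \cite[Lemma 4.16]{CE2}.
\item A factor of $W$ of exceptional type has order divisible only by primes at most $7$. A factor of classical type is a monomial
group $G(m,1,w)$ or $G(m,2,w)$ with $p\nmid m$ \cite[\S3]{BMM}.
\end{enumerate}

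By (1) and (3), the block $\tB$ is nilpotent if $W=1$. In view of Lemma \ref{up}, the next two propositions complete the proof of Theorem \ref{simple}.

\begin{prop}\label{nonab}
If $p$ divides $|W|$, then $\rho(Y,\tB)\ge2$.
\end{prop}

\begin{proof}
By (1) and (3), there are $\tB$-subpairs $(A,e_A)\le(D,e_D)$, where the second is maximal, $A$ is characteristic in $D$, and $e_A$ has
central defect group $A$. In particular, $e_A$ is nilpotent. Put
$$H=\norm Y{A,e_A},\qquad H_0=H\cap(\tG\times\mu),\qquad C=\cent{H_0}A,$$
so that $H_0/C\cong W$. Let $c_0$ be the block of $H_0$ covering $e_A$. Since $\norm Y{D,e_D}\le H$, we have $\rho(Y,\tB)=\rho(H,c_0)$.

We apply Theorem \ref{known}(b) and (c). We obtain groups $L_0\nor L$ with $L_0/AZ\cong W$, and a block $d$ of $L_0$ with
$\rho(L,d)=\rho(Y,\tB)$. A defect group $Q$ of $d$ has order $|A||W|_p$, so it is a Sylow subgroup of $L_0$. Let $R$ be its image in $W$.

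By (4), we have ${\bf O}^{p'}(W)=K\rtimes\prod_j\AAA_{w_j}$, where all $w_j\ge p$. Here $K$ is an abelian $p'$-group, contained in the
permutation module $M=\prod_j(C_{m_j})^{w_j}$. We may assume that $R\le\prod_j\AAA_{w_j}$. Let $\Omega_i$ be the non-trivial orbits of $R$
on the $\sum_jw_j$ letters, and put
$$W_1=\prod_i\Alt(\Omega_i).$$

We claim that every automorphism $\sigma$ of $W$ with $R^\sigma=R$ stabilizes $W_1$. It stabilizes $K$, and it acts on $\prod_j\AAA_{w_j}$
by a permutation of the letters. So it stabilizes $KW_1$. Then $W_1^\sigma$ is a complement to $K$ in $KW_1$ containing $R$.
It is given by a cocycle $W_1\to M$ which vanishes on $R$. The point stabilizers in $W_1$ are perfect, so $H^1(W_1,M)=0$ by Shapiro's lemma.
Our cocycle is therefore the coboundary of an element of $M^R$. But $M^R=M^{W_1}$, because $R$ and $W_1$ have the same orbits.
The cocycle is trivial, as claimed.

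Let $V$ be the derived subgroup of the preimage of $W_1$ in $L_0/A$. It is normalized by $\norm LQ$, and $Q/A$ is a Sylow subgroup of it.
Lemma \ref{altelement} gives $z\in\norm{L_0}Q$ such that $zQ$ is central in $\norm LQ/Q$ and $z$ acts non-trivially on $\zent{Q/A}$.
In particular, $z\notin Q\cent{L_0}Q$. By Lemma \ref{central}, we have $\rho(L,d)\ge2$.
\end{proof}

\begin{prop}\label{ab}
If $W$ is a non-trivial $p'$-group, then $\rho(Y,\tB)\ge2$.
\end{prop}

\begin{proof}
By (3), the defect groups of $\tB$ are abelian. The group $X=Y_{\tB}/(\tG\times\mu)$ embeds in $\Lambda\rtimes\cD$.
So it has a normal $p$-complement and a cyclic Sylow $p$-subgroup $P$. Write $\norm XP=P\times X_0$.

\smallskip
(i) On any $X$-set, the $p'$-orbits correspond to the $X_0$-orbits on the fixed points of $P$. For $x\in X_0$, the group
$P\times\langle x\rangle$ is cyclic. By Lemma \ref{awc}, it has the same number of fixed points on $\cW(\tB)$, on $\IBr(\tB)$ and on $\cB$.
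By the orbit-counting lemma, $\rho(Y,\tB)$ is the number of $p'$-orbits of $X$ on $\cB$.
So it suffices to find two $P$-invariant characters in $\cB$ which are not $X$-conjugate. Note that $|\cB|=|\Irr(W)|\ge2$.

\smallskip
(ii) By \cite[Theorem 2.5]{Ma}, the automorphisms of an $F$-simple factor fix all its unipotent characters, with two kinds of exceptions.
In type $D_n$ there are orbits of length $2$ or $3$, each containing a character labelled by a degenerate symbol.
In types $B_2$, $G_2$ and $F_4$ there can be orbits of length $2$.

It follows that an $e$-Harish-Chandra series with more than one member is never contained in a single orbit.
Indeed, a degenerate symbol which is not $e$-cuspidal has weight $w\ge2$, since hooks and cohooks can be removed symmetrically from its
two rows. The relative Weyl group is then $G(m,2,w)$ with $m$ even, and has at least four irreducible characters.
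In types $B_2$, $G_2$ and $F_4$, every series with more than one member has at least four \cite[\S3]{BMM}.

\smallskip
(iii) The Jordan decomposition of Digne and Michel \cite[Theorem 7.1]{DM} is compatible with multiplication by $\Lambda$.
It is also compatible with automorphisms, by \cite[Theorem 3.1]{CS}. So $X$ acts on $\cE(\tG,s)$ as it acts on the unipotent characters of
$\bK^F$, that is, through isomorphisms between the $F$-simple factors.

Suppose that $\bK$ has a factor of type $E_n$. Then there is at most one other factor, of type $A$. Hence $X$ acts trivially on $\cE(\tG,s)$,
and we are done.

Otherwise, either $s=1$ or all the factors are classical. In the second case the Jordan decomposition is unique \cite[\S6]{DM}.
So in both cases $\cB$ is identified, as an $X$-set, with a product of $e$-Harish-Chandra series.
In each $P$-orbit of factors choose one factor, and a member of its series. This character is fixed by the stabilizer of the factor in $P$,
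by (ii). Transporting the chosen characters by $P$, we obtain a $P$-invariant $\chi\in\cB$.

Some factor has a series with more than one member. By (ii), we can replace our choice there by a character that is not conjugate to it
under automorphisms. This gives a second $P$-invariant $\chi'\in\cB$. The multisets of isomorphism types of pairs (factor, character)
attached to $\chi$ and $\chi'$ are different. So $\chi$ and $\chi'$ are not $X$-conjugate.
\end{proof}

\section{Theorem B, Corollary C and Concluding Remarks}

\begin{proof}[Proof of Theorem B]
We first check that the conclusion is invariant under Morita equivalences over $\cO$. Let $K$ be the field of fractions of $\cO$.
An equivalence between $B$ and a block $B'$ of a group $H$ gives bijections $\chi\mapsto\chi'$ of ordinary and of Brauer characters,
which preserve decomposition numbers. The first commutes with the absolute Galois group of $K$, whose fixed characters are exactly
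the $p$-rational ones. By \cite[\S1]{Br}, there is an integer $u$ prime to $p$ such that
$$\chi(1)/|G:D|_p\equiv u\,\chi'(1)/|H:D|_p\pmod p\qquad\text{for all }\chi\in\Irr(B).$$
Every Brauer character of $B$ is an integral combination of the $\chi^0$, so the same congruence holds for Brauer characters.
Thus height zero is preserved.

We argue by induction on $|D|$, the case $D=1$ being clear. By Theorem A, we may assume that $B$ consists of all the characters of $G$ over
some $\zeta\in\Irr(Z)$, where $Z$ is a central $p'$-subgroup. We may also assume that $D$ is a Sylow subgroup and that $Q=\oh pG\ne1$.

The Brauer characters of height zero in $B$ are the irreducible Brauer characters of $G/Q$ of $p'$-degree over $\zeta$.
These lie in blocks of maximal defect. Since $l(b)=1$, the group $\norm GD/D$ has exactly one irreducible character over $\zeta$.
So $G/Q$ has exactly one block $\bar B$ of maximal defect over $\zeta$, and the Brauer correspondent of $\bar B$ has one simple module.
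By induction, there is exactly one $\varphi\in\IBr(B)$ of height zero, and it has exactly one $p$-rational lift to $G/Q$.

It remains to show that $Q$ lies in the kernel of every $p$-rational lift $\chi\in\Irr(G)$ of $\varphi$. This is well known.
The Brauer group of $K$ is trivial, so $\chi$ is afforded by a representation $G\to\GL_n(\cO)$. Its reduction modulo $p$ is irreducible,
and hence trivial on $Q$. The kernel of $\GL_n(\cO)\to\GL_n(k)$ is torsion-free for $p$ odd, so $Q\le\ker\chi$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $L$ and $\alpha$ be as in Theorem A. By Theorem \ref{known}(a), the fusion system of $B$ is that of $L$. It is constrained, and its largest
normal subgroup is $Q=\oh pL$. Let $(Q,e_Q)$ be the corresponding $B$-subpair. Since $\norm LQ=L$, the same theorem shows that the block $e_Q$
of $\norm G{Q,e_Q}$ is Morita equivalent over $k$ to $k_\alpha L$, and so to $B$. The Fong--Reynolds correspondence now gives (a).

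If $b$ is nilpotent, then $\norm LD=D\cent LD=D$. By \cite{GMN}, the group $L$ is solvable, and (b) follows.
\end{proof}

\begin{rem}\label{example}
(i) The group $L$ in Theorem A need not be $p$-solvable. Let $p=19$, let $V$ be a faithful $\FF_p\PGL_3(7)$-module, and put
$G=V\rtimes\GL_3(7)$. Let $B$ be the unique block over a faithful character $\zeta$ of $\zent{\GL_3(7)}\cong C_6$.
Then $\norm GD/D\cong C_{18}\rtimes C_3$, where a generator of $C_3$ acts as the seventh power map. It permutes the three extensions of $\zeta$
to $C_{18}$ transitively. So $l(b)=1$, while $L=V\rtimes\PGL_3(7)$.

(ii) Theorem A fails for $p=2$. The group $\PSL_2(7)$ has self-normalizing Sylow $2$-subgroups, but its fusion system is not constrained.

(iii) The last assertion of Theorem B does not imply that $l(b)=1$. As noted in \cite{NTV}, the principal block of $\PSL_2(p)$ is a counterexample.
\end{rem}

\end{document}
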